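# Limits on Impurity Self-Trapping in Lattice Bose Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove volume-independent bounds on the mobility of one impurity in the two-dimensional Bose–Hubbard model, where simulations have reported self-trapping in both the superfluid (SF) and the Mott insulator (MI). The squared impurity winding number at $\beta=L$, used there as the criterion, is exponentially small in $L$ at every coupling, including zero. Its decay rate stays bounded up to hard-core repulsion and grows at most logarithmically with attraction. The effective mass behaves differently. In either phase, an impurity that attracts a large number $n$ of bosons has $m^*/m_0\ge n^{cn}$. Deep in the MI, the mass is bounded uniformly in $L$ for every repulsion and for attraction up to order $U_{\rm b}^2/t$, so bound vacancies and particles are not pinned. These results are unconditional. For a bath obeying Landau's criterion, we also bound the mass by a power of the inverse residue. In such a bath the mass can diverge only if the polaron loses all of its low-energy spectral weight.

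## Introduction

Whether a particle can immobilize itself in a translation-invariant medium is a basic question of polaron theory. The Fröhlich polaron has finite mass at every coupling [1–3], whereas Ohmic dissipation can localize a particle in a periodic potential [4]. These results depend on integrating out a harmonic bath, which is impossible for interacting lattice bosons.

For the Bose–Hubbard bath, the available information comes from strong-coupling, Gutzwiller, diagrammatic and variational approximations [5–8] and from quantum Monte Carlo [9–12]. Hartweg, Gupta and Pupillo found heavy but mobile impurity–particle and impurity–hole pairs on $8\times8$ lattices [9]. Zhang constructed a global diagram from lattices with $L\le20$ and identified two routes to self-trapping [10,11]. In the SF, the impurity winding number collapses as the coupling grows, and this is read as a loss of coherent motion with an effectively divergent mass. In the MI, the impurity binds a vacancy or a particle and is described as pinned.

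None of these studies bounds the impurity mobility as $L\to\infty$. They therefore leave open whether the impurity becomes immobile or only heavy.

Here we replace the finite-size diagram by inequalities valid for arbitrarily large lattices. They show that winding collapse occurs without any trapping, that the repulsive and attractive sides obey different laws, and that defects in the deep MI remain mobile. In the SF they reduce the question of infinite mass to two spectral properties, which we do not prove. The main tool is positivity of the ground state and of the worldline weights. No numerical input is used.

## Model and observables

We use the Hamiltonian of Ref. [10] on an $L\times L$ torus with even $L\ge8$. Set $t_{\rm b}=t_{\rm imp}=t=1$, $U=U_{\rm b}>0$ and $u=U_{\rm ib}$. A basis state $a=(X,\eta)$ specifies the impurity position and the bath occupations. Then

$$
H=H_{\rm b}+T+u\,\eta_X,\qquad
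H_{\rm b}=-\sum_{\langle x,y\rangle}(b_x^\dagger b_y+\text{H.c.})+\sum_x v(\eta_x),
$$

where $v(m)=\frac U2m(m-1)-\mu m$ and $T$ is the impurity hopping, with $\|T\|\le4$. For $u=\infty$, states with $\eta_X>0$ are removed. The bath is grand canonical, and $H_{\rm b}$ has a ground state $\Omega$ of energy $E_{\rm b}$. We write

$$n=\max(0,-u/U).$$

Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $U$ and $\mu$.

*Polaron properties.* Let $E$ be the ground-state energy of $H$, and let $N$ be any bath particle number at which it is attained. By the Perron–Frobenius theorem, the normalized ground state $\Psi$ in this sector is unique, positive and translation invariant. Denote the off-diagonal elements of $H$ by $-h_{ab}$ and put $c_{ab}=h_{ab}\Psi_a\Psi_b$. For any function $g$, the eigenvalue equation gives

$$
\langle g\Psi|H-E|g\Psi\rangle=\sum_{\{a,b\}}c_{ab}|g_a-g_b|^2. \tag{1}
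$$

The sum runs over *bonds*, meaning unordered pairs of states joined by one hop.

Let $\xi_{ab}\in\{0,\pm1\}$ be the impurity displacement along $e_1$ in the hop $a\to b$. Multiplying each hop by $e^{ik\xi_{ab}}$ gives the polaron dispersion $E(k)$, and $m_0/m^*=E''(0)/2$. Expanding the twisted form of Eq. (1) with $g=1+ikf+O(k^2)$ yields

$$
\frac{m_0}{m^*}=\min_f\sum_{\{a,b\}}c_{ab}(\xi_{ab}+f_b-f_a)^2. \tag{2}
$$

This is the standard variational formula for a diffusion constant or a phase stiffness [13,14].

By convexity, the minimizer can be chosen translation invariant. Define the phase $s_a=(-1)^{X_1}e^{i\pi f_a}$. It changes sign under translation by $e_1$, so $s\Psi$ has total momentum $Q=(\pi,0)$. Its excess energy satisfies

$$
\delta:=\sum_{\{a,b\}}c_{ab}|s_a-s_b|^2\le\pi^2\,\frac{m_0}{m^*}. \tag{3}
$$

A lower bound on $\delta$ is thus an upper bound on the mass.

*Winding-number diagnostics.* As in Ref. [10], we evaluate $\langle W^2\rangle=\langle W_1^2+W_2^2\rangle$ for the impurity at $\beta=L$. Its decay rate is

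$$\kappa_L=-L^{-1}\ln\langle W^2\rangle .$$

The partition functions of $H$ and $H_{\rm b}$ are denoted by $\mathcal Z$ and $\mathcal Z_{\rm b}$.

*Local bath response.* Put $q(m)=v(m)-\min v$, $q_x=q(\eta_x)$ and $c_0=\max_m[m-q(m)/16]$. Isolating one site, write

$$
H_{\rm b}=E_{\rm b}+R_x+q_x-J_x .
$$

Here $J_x$ is the hopping on the four links at $x$, so that $J_x\le4\eta_x+\sum_{y\sim x}\eta_y$. The operator $R_x\ge0$ acts on the other sites. It is the compression of $H_{\rm b}-E_{\rm b}$ to the subspace where $\eta_x$ equals a fixed minimizer of $v$.

**Lemma.** *For every site $x$,*

$$
q_x\le2(H_{\rm b}-E_{\rm b})+32c_0. \tag{4}
$$

*For $\beta\ge1$, subtracting $q_x/2$ from $H_{\rm b}$ lowers its free energy by at most $C$.*

*Proof.* Since $\eta_y\le q_y/16+c_0$ at every site,

$$
H_{\rm b}-\tfrac12q_x\ge E_{\rm b}+R_x-\tfrac1{16}\sum_{y\sim x}q_y+\tfrac14q_x-8c_0 .
$$

Let $F(\sigma)$ be the lowest eigenvalue of $H_{\rm b}-\sigma q_x$. It is concave in $\sigma$ and independent of $x$. The first three terms on the right are a compression of the mean of the four operators $H_{\rm b}-q_y/4$. Hence

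$$F(\tfrac12)\ge F(\tfrac14)-8c_0\ge\tfrac12[F(0)+F(\tfrac12)]-8c_0,$$

which gives Eq. (4). Free energies are also concave and increase under compression. The same argument therefore applies to them, with the extra bounded term $-\beta^{-1}\ln\sum_me^{-\beta q(m)/4}$. ∎

Equation (4) gives $\langle R_x\rangle_\Omega\le\langle J_x\rangle_\Omega\le24c_0$. Put $p(m)=q(m)+um$ and $p_*=\min p$. As a trial state, fix the impurity at $x$, give that site the occupation minimizing $p$, and put the other sites in the ground state of $R_x$. This shows that

$$
E\le E_{\rm b}+p_*+24c_0. \tag{5}
$$

The table summarizes the results.

| Regime | Bound | Additional hypothesis |
|---|---|---|
| Either phase, any $u$ | $\liminf_L\kappa_L\ge0.245$ | none |
| Either phase, $0\le u\le\infty$ | $\kappa_L\le C$ | none |
| Either phase, $u<0$ | $\kappa_L\le2\ln(1+\lvert u\rvert)+C$ | none |
| Either phase, large $n$, $L\ge n$ | $m^*/m_0\ge n^{cn}$ | none |
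| Deep MI, $-cU^2\le u\le\infty$ | $m^*/m_0\le U^{C(1+n)}$ | none |
| SF, any finite $u$ | $m^*$ bounded uniformly in $L$ | gap at $Q$ and nonzero weight below it |

## Winding collapse at every coupling

**Theorem 1.** *Let $\beta=L$ and $I(j)=j\,\mathrm{arsinh}(j/2)+2-\sqrt{4+j^2}$. For all $U>0$, $\mu$ and $u$,*

$$
\langle W^2\rangle\le4\sum_{j\ge1}(2j-1)e^{-LI(j)}. \tag{6}
$$

*Conversely, $\kappa_L\le C$ for all $0\le u\le\infty$, and $\kappa_L\le2\ln(1+|u|)+C$ for all $u<0$.*

The leading rate $I(1)=0.245\ldots$ is attained by the free impurity. At $L=20$, Eq. (6) already gives $\langle W^2\rangle\le0.030$ at every coupling. For a free particle, halving the hopping raises the rate to $0.467$, which reduces $e^{-\kappa L}$ by a factor of about 85 at this size. A drop of nearly two orders of magnitude, as reported in Ref. [10], therefore requires no more than a doubling of the mass. Any boundary defined by a fixed threshold on $\langle W^2\rangle$ disappears as $L$ grows.

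*(i) Collapse without trapping.* We use exponential tilting [15]. Multiplying each hop by $e^{\lambda\xi_{ab}}$ gives an operator $H_\lambda$ with

$$\mathrm{Tr}\,e^{-\beta H_\lambda}=\mathcal Z\,\langle e^{\lambda LW_1}\rangle .$$

The Hermitian part of $H_\lambda$ is at least $H-2(\cosh\lambda-1)$. In each particle-number sector, apply the matrix inequality $|\mathrm{Tr}\,e^{-A}|\le\mathrm{Tr}\,e^{-(A+A^\dagger)/2}$ [16]. This gives $\langle e^{\lambda LW_1}\rangle\le e^{2L(\cosh\lambda-1)}$.

Markov's inequality with $\sinh\lambda=j/2$ then yields $P(W_1\ge j)\le e^{-LI(j)}$. Summing over both signs and both axes proves Eq. (6).

*(ii) Saturation on the repulsive side.* For $u\ge0$ we have $\mathcal Z\le L^2e^{4L}\mathcal Z_{\rm b}$. Consider impurity paths that make exactly one hop, from $(j,0)$ to $(j+1,0)$, in each time interval $[j,j+1)$. They wind once and have total weight one. They meet no boson if the bath avoids $B_j=\{(j,0),(j+1,0)\}$ during interval $j$. It suffices to show that such bath configurations have total weight at least $e^{-CL}\mathcal Z_{\rm b}$.

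Represent $\mathcal Z_{\rm b}$ by labelled worldlines that close up to a permutation. Their weight is $e^{-\int\sum_xv(\eta_x)d\tau}/N!$ times Lebesgue measure on the jump times. Cut every worldline at its jumps and at integer times. Call the pieces *rests*, and denote their lengths by $\ell\le1$. Define

$$
G=\sum_{\rm rests}\Big(1+\tfrac12\ln\frac1\ell\Big)+\frac U4\int_0^L\sum_x\eta_x^2\,d\tau .
$$

For one worldline with a given starting point in one unit interval, the exponential of the first sum integrates to

$$c_1=\sum_{J\ge0}\frac{4^J(e\sqrt\pi)^{J+1}}{\Gamma((J+1)/2)}<\infty .$$

After dropping the closure condition, each initial occupation pattern with $N$ bosons contributes at most $c_1^{NL}$. Since $v(m)-Um^2/4\ge m(1+\ln c_1)-C$, we obtain $\mathcal Z_{\rm b}\langle e^G\rangle_{\rm b}\le e^{CL^3}$. Jensen's inequality and $\mathcal Z_{\rm b}\ge1$ give $\langle G\rangle_{\rm b}\le CL^3$.

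Let $A_j=\{j-2,\dots,j+3\}\times\{-1,0,1\}$. Let $G_A$ be the part of $G$ located in $A_j$ during interval $j$, summed over $j$. By spatial translation invariance,

$$
\langle G_A\rangle_{\rm b}\le CL. \tag{7}
$$

We now reroute the worldlines. Give a rest at site $x$ in interval $j$ the *target* $x+e_2$ if $x\in B_j\cup B_{j+1}$, and the target $x$ otherwise. Both this target and the target of the preceding rest lie outside $B_j$. At time zero, the preceding rest is found by following the closure permutation.

If neither target is displaced, leave the rest unchanged. Otherwise, join the preceding target to the present one by a prescribed walk in the connected set $A_j\setminus B_j$. The walk has between 1 and 18 steps, going out and back if the targets coincide. If the rest begins with a jump, make the first step at that jump time. Place the other steps at arbitrary ordered times within the rest.

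The new worldlines close with the same permutation and avoid $B_j$. Three factors compare their weight with the original weight.

1. The added times in a modified rest range over a volume of at least $\ell^{18}/18!$.
2. Bosons are moved only within $A_j$, so the potential energy rises by at most $9U\sum_{x\in A_j}\eta_x^2$.
3. The original configuration is recovered from boundedly many labels for each jump inside $A_j$ and each boson starting in $A_0$. The labels record whether a jump was added, and the original sites. Thus a new configuration with $M$ such jumps and bosons has at most $C^M$ preimages. For each preimage, $M\le CG_A$.

The avoiding configurations therefore have weight at least $\mathcal Z_{\rm b}\langle e^{-CG_A}\rangle_{\rm b}$. By Jensen's inequality and Eq. (7), this is at least $e^{-CL}\mathcal Z_{\rm b}$. No step depends on $u$.

*(iii) Logarithmic growth on the attractive side.* For $u<0$, set $\tau_0=L/(1+|u|)^2$. Keep only paths on which the impurity makes exactly $L$ hops during $[0,\tau_0]$, all along $e_1$ or all along $-e_1$. Whatever happens afterwards, at least one of these two choices has $W\ne0$. Dropping the attraction during this interval lowers the weight. The Golden–Thompson and Peierls–Bogoliubov inequalities give

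$$
\langle W^2\rangle\ge\frac{\tau_0^L}{L!}\,
\frac{\mathrm{Tr}\,[e^{-\tau_0H_{\rm b}}e^{-(\beta-\tau_0)H}]}{\mathcal Z}
\ge\frac{\tau_0^L}{L!}\,e^{-\tau_0(4+|u|\langle\eta_X\rangle)} .
$$

By convexity, $e^{\beta|u|\langle\eta_X\rangle}\le\mathcal Z(2u)/\mathcal Z(u)$. Static impurity paths give $\mathcal Z(u)\ge L^2\mathcal Z_{\rm b}$. The lemma, together with $2|u|m\le q(m)/2+C(1+u^2)$, gives $\mathcal Z(2u)\le L^2\mathcal Z_{\rm b}e^{C\beta(1+u^2)}$.

Hence $|u|\langle\eta_X\rangle\le C(1+u^2)$. Using $L!\le L^L$, we conclude that $\langle W^2\rangle\ge(1+|u|)^{-2L}e^{-CL}$. ∎

## Interaction-driven mass renormalization in a superfluid bath

The two theorems of this section hold for any $U>0$ and $\mu$. Neither requires the bath to have a gap at zero momentum.

*(i) A spectral obstruction to self-trapping.* Fix a finite $u$ and work in the $N$-particle sector of $\Psi$. Let $H_{u'}$ be the Hamiltonian at coupling $u'$, with lowest energy $E_{u'}$. Let $\gamma$ be the lowest eigenvalue of the decoupled operator $H_0-E_0$ at total momentum $Q$. If $\omega(\mathbf k)$ is the lowest bath excitation energy at momentum $\mathbf k$, with $\omega(0)=0$, then

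$$
\gamma=\min_{\mathbf k}\,[\,\omega(\mathbf k)+4+2\cos k_1-2\cos k_2\,]\le4 .
$$

This is a property of the pure bath. Landau's criterion $\omega(\mathbf k)\ge v_{\rm L}|\mathbf k|$ implies $\gamma\ge\min(2,\pi v_{\rm L}/2)$.

Let $w(\epsilon)$ be the weight of $\Psi$ in the subspace $H_0-E_0\le\epsilon$. It is the probability that suddenly switching off the coupling leaves excitation energy at most $\epsilon$. In particular, $w(0)=Z_0$ is the residue relative to the $N$-particle bath.

**Theorem 2.** *If $0\le\epsilon<\gamma$ and $w=w(\epsilon)>0$, then*

$$
\frac{m_0}{m^*}\ge\frac{\gamma-\epsilon}{2\pi^2\ln(2/w)}
\Big(\frac w2\Big)^{(2\gamma+\Xi)/(\gamma-\epsilon)}, \tag{8}
$$

*where $\Xi=2E_0-E_u-E_{-u}\le C(1+u^2)$.*

*Proof.* Define $\mathcal K^{u'}=e^{-\tau(H_{u'}-E_0)}$ and

$$
S(u')=\sum_{a,b}\mathcal K^{u'}_{ab}\,\Psi_a\Psi_b\,(1-\mathrm{Re}\,\bar s_as_b)
=\langle\Psi|\mathcal K^{u'}|\Psi\rangle-\langle s\Psi|\mathcal K^{u'}|s\Psi\rangle .
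$$

In the worldline expansion, $S(u')$ is the integral of $e^{-u'\int\eta_Xd\tau}$ against a positive measure that does not depend on $u'$. The Cauchy–Schwarz inequality gives

$$S(0)^2\le S(u)\,S(-u).$$

We estimate the three factors separately. Since $s\Psi$ has momentum $Q$,

$$S(0)\ge we^{-\epsilon\tau}-e^{-\gamma\tau}.$$

Equations (1) and (3), with $1-e^{-x}\le x$, give

$$S(u)\le\tau\delta\,e^{-\tau(E_u-E_0)}.$$

Finally, $1-\mathrm{Re}\,\bar s_as_b\le2$ gives

$$S(-u)\le2e^{-\tau(E_{-u}-E_0)}.$$

Choose $\tau=\ln(2/w)/(\gamma-\epsilon)$. Then $(w/2)^2e^{-2\epsilon\tau}\le2\tau\delta e^{\tau\Xi}$, and Eq. (3) yields Eq. (8).

It remains to bound $\Xi$. With $C_u=C(1+u^2)$, Eq. (4) implies $|u|\eta_X\le\frac12(H_{\rm b}-E_{\rm b})+C_u$. Thus, after enlarging $C_u$,

$$H_{\pm u}\ge E_{\rm b}+\tfrac12(H_{\rm b}-E_{\rm b})-C_u .$$

The bare impurity on $\Omega$ gives $E_u=E\le E_{\rm b}+C_u$. It follows that $\langle\Psi|H_{\rm b}-E_{\rm b}|\Psi\rangle\le4C_u$, so $E_0\le E_{\rm b}+4C_u+4$. Together with $E_{\pm u}\ge E_{\rm b}-C_u$, this bounds $\Xi$. ∎

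Suppose now that $\gamma\ge\gamma_0>0$ uniformly in $L$. Then $m^*$ cannot diverge at bounded coupling while $Z_0$ stays bounded away from zero. More strongly, divergence requires $w(\epsilon)\to0$ for *every* $\epsilon<\gamma_0$. An ordinary orthogonality catastrophe, in which the pole dissolves into a gapless continuum, is not enough to trap the impurity.

*(ii) The mass of the bound cluster.* Strong attraction does produce a very heavy object, whatever the long-distance behavior of the bath.

**Theorem 3.** *There are $c,n_0>0$ such that $m^*/m_0\ge n^{cn}$ whenever $n\ge n_0$ and $L\ge n$.*

*Proof.* We use an Agmon estimate [17] in occupation space. Let $r=\lfloor\varepsilon n\rfloor$, where $\varepsilon\le1/8$ will be chosen small. Measure distances in the maximum norm. Let $B$ be the square of radius $3r$ around the impurity, and put

$$
V=(\eta_X-n)^2+\sum_{z\in B\setminus\{X\}}\eta_z^2 .
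$$

Bound the hopping on every link touching $B$ by the sum of its two occupations. This gives

$$H_{\rm b}-E_{\rm b}\ge R_B+\sum_{z\in B}(q_z-4\eta_z)-\sum_{y\in\partial B}\eta_y .$$

Here $\partial B$ is the outer boundary, and $R_B$ is the compression of $H_{\rm b}-E_{\rm b}$ with every site of $B$ fixed at the minimizer of $v$. Averaging Eq. (4) over $\partial B$ gives $R_B\ge\sum_yq_y/(2|\partial B|)-C$. Also $\eta_y\le q_y/(2|\partial B|)+C|\partial B|$. The boundary therefore costs at most $Cr^2$. Equation (5) gives $E\le E_{\rm b}-Un^2/2+Cn$, and so

$$
H-E\ge\tfrac U4V-C(r^2+n). \tag{9}
$$

Next define

$$
d_1=\min_z\big[(\tfrac{3n}4-\eta_z)_++|z-X|\big],
$$

$$
d_2=\max_{z\ne z'}\Big[\min(\eta_z-\tfrac n4,\ \eta_{z'}-\tfrac n4,\ r)-\big(\max(|z-X|,|z'-X|)-r\big)_+\Big],
$$

and $d=\min\{r,\max(d_1,d_2)\}$. The function $d_1$ detects a missing or distant cluster, and $d_2$ detects a competing one. For large $n$, the definitions give three properties.

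- One hop changes $d$ by at most 1.
- If $d>0$, then $V\ge n^2/16$.
- A bath hop that changes $d$ touches a site within distance $2r$ of the impurity that holds at least $n/5$ bosons.

On a link of the last kind, $h_{ab}\le C(\eta_z^2+\eta_y^2)/n$. Including the four impurity hops,

$$
\sum_{b:\,d_b\ne d_a}h_{ab}\le\frac Cn\,(V_a+n^2). \tag{10}
$$

Apply Eq. (1) to $\phi=n^{d/2}\Psi$. Each bond with $d_a\ne d_b$ contributes at most $\sqrt n\,h_{ab}\phi_a\phi_b$. Hence Eq. (10) gives

$$\langle\phi|H-E|\phi\rangle\le Cn^{-1/2}\langle\phi|V+n^2|\phi\rangle .$$

For small $\varepsilon$ and large $n$, comparison with Eq. (9) shows that $\langle\phi|V-n^2/32|\phi\rangle\le0$. Separating the states with $d=0$, where $\phi=\Psi$, we obtain

$$
\sum_{a:\,d_a>0}n^{d_a}V_a\Psi_a^2\le n^2/16. \tag{11}
$$

If $d<r$, some site $z$ with $|z-X|<r$ holds more than $5n/8$ bosons. Every other site within distance $r$ holds fewer than $3n/8$. Set $f=(z-X)_1$ on these states, and $f=0$ when $d=r$.

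A hop between two states with $d<r$ preserves $z$ and contributes nothing to Eq. (2). A bath hop between two states with $d=r$ also contributes nothing. Every remaining bond has $d\ge r-1$ at both ends and $|\xi_{ab}+f_b-f_a|\le r+1$. It is either an impurity hop or is counted in Eq. (10). Equation (11) therefore gives

$$m_0/m^*\le Cn^3\,n^{-(r-1)}\le n^{-cn}. \qquad∎$$

On the attractive side, $\ln m^*$ thus grows at least as $n\ln n$, while $\kappa_L$ grows at most as $2\ln n$. The winding number does not measure the cluster's mass, because the bare impurity can leave the cluster and circle the torus alone.

## Mobility of quantized defects in the Mott insulator

In this section all constants are absolute.

**Theorem 4.** *There are $c,C>0$ such that, if $U\ge C$, $U/4\le\mu\le3U/4$ and $-cU^2\le u\le\infty$, then for every $L$*

$$
m^*/m_0\le U^{C(1+n)}. \tag{12}
$$

The range includes the choice $\mu=(\sqrt2-1)U$ of Ref. [10]. It covers the vacancy, the particle defect, higher bound charges, the thresholds between them, and the hard-core limit.

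*(i) The bound charge.* Here $q(m)\ge U(m-1)^2/4$, and $c_0=1$ once $U\ge64$.

We use Theorem 1 of Yarotsky [18]. It concerns translation-invariant, finite-range Hamiltonians $\sum_x(h_x+\varphi_x)$ on a torus. Each $h_x$ is diagonal in a product basis, has one product vector as its only zero mode, and is at least 1 on its complement. If $|\varphi_x|\le\alpha h_x+\alpha'$ as quadratic forms, with $\alpha,\alpha'$ small enough, the ground state is unique and gapped. The thresholds and the gap produced by its cluster expansion depend only on the dimension and the range.

Apply this to $(12/U)H_{\rm b}$ with $h_x=(4/U)(q_x+q_{x+e_1}+q_{x+e_2})$, for which $\alpha,\alpha'=O(1/U)$. It shows that $\Omega$ is unique, with a gap of at least $c'U$. Choose $\Omega\ge0$, and let $\mathbb P$ be the distribution $\Omega(\eta)^2$. By Eq. (4), $\mathbb P(\eta_x\ne1)\le C/U$.

Let $m_*\le n+2$ minimize $p$. With $j=|m-m_*|$, convexity gives $p(m)-p_*\ge Uj(j-1)/2$. Compressing Eq. (4) gives $\eta_y\le R_X/8+3$ for $y\ne X$. Using these two bounds in $J_X$, we find

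$$
H\ge E_{\rm b}+p_*+\tfrac12\,[R_X+p(\eta_X)-p_*]-C(1+n). \tag{13}
$$

Equation (5) now implies

$$\langle\Psi|R_X+p(\eta_X)-p_*|\Psi\rangle\le C(1+n).$$

Since $(1+n)/U$ is small, some integer $m$ with $|m-m_*|\le1$ occurs as $\eta_X$ with probability at least $1/4$. If $u\ge2U$, every $m\ge1$ costs at least $U$, and we take $m=0$.

*(ii) Rigidity of the phase.* We may assume $\delta\le1$, since otherwise Eq. (3) proves the theorem. For a bath configuration with $\eta_x=1$, let $\iota_x\eta$ be the state with the impurity at $x$ and with $\eta_x$ replaced by $m$. Define the bath vector

$$
g(\eta)=L\,s(\iota_0\eta)\,\Psi(\iota_0\eta)\quad\text{if }\eta_0=1,
$$

and $g(\eta)=0$ otherwise. Translation invariance gives $\|g\|^2\ge1/4$.

Without the phase $s$, the expectation of $H_{\rm b}-E_{\rm b}$ in this vector is at most $\langle\Psi|R_X|\Psi\rangle$. The phase adds at most $\delta$. The bath gap therefore implies

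$$
\|g-\zeta\Omega\|^2\le C(1+n)/U,\qquad|\zeta|\ge0.4,
$$

where $\zeta=\langle\Omega|g\rangle$. In particular, the impurity changes the total bath occupation by $m-1$.

By Chebyshev's inequality, $|g/\Omega-\zeta|\le0.1$ outside a set of probability $C(1+n)/U$. Where this holds, $L\Psi(\iota_0\eta)\ge\Omega(\eta)/4$, and $s(\iota_0\eta)$ is within $1/2$ of $\zeta/|\zeta|$. After translation by $e_1$, the same statement places $s(\iota_{e_1}\eta)$ within $1/2$ of $-\zeta/|\zeta|$.

Let $\mathcal P$ be the event that all four sites of the plaquette $\{0,e_1,e_1+e_2,e_2\}$ are singly occupied. We have found a subset of $\mathcal P$, of probability at least $3/4$, on which

$$
L\Psi(\iota_0\eta)\ge\tfrac14\Omega(\eta),\qquad|s(\iota_0\eta)-s(\iota_{e_1}\eta)|\ge1. \tag{14}
$$

*(iii) Transport around a plaquette.* For $\eta\in\mathcal P$, connect $a_0=\iota_0\eta$ to $a_r=\iota_{e_1}\eta$ by $r\le m+4$ hops.

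If $m\ge1$, move $m-1$ bosons from $0$ to $e_1$, and then move the impurity. If $m=0$, move a boson from $e_1$ to $e_1+e_2$, move the impurity to $e_1$, and then move a boson along $e_1+e_2\to e_2\to0$. This second route never places a boson on the impurity site.

To show that $\Psi$ is not too small along the route, consider the trial vectors

$$\phi_i=\sum_{\eta\in\mathcal P}\Omega(\eta)\,|a_i(\eta)\rangle .$$

Projecting $\Omega$ onto $\mathcal P$ costs at most the expected hopping on the links touching the plaquette, which is at most $C$. The potential energy $\sum_zq_z+u\eta_X$ of the plaquette in state $a_i$ exceeds $p_*$ by at most $CU(1+n)^2$. Equation (13) bounds $E$ from below, so

$$\langle\phi_i|H-E|\phi_i\rangle\le CU(1+n)^2\le U^4 .$$

Evaluate the left side by Eq. (1), keeping only the bonds $\{a_{i-1}(\eta),a_i(\eta)\}$. On these bonds $h_{ab}\ge1$, and $\phi_i$ vanishes at $a_{i-1}(\eta)$. Therefore

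$$
\sum_{\eta\in\mathcal P}\Omega(\eta)^2\,\frac{\Psi(a_{i-1}(\eta))}{\Psi(a_i(\eta))}\le U^4 .
$$

By Markov's inequality, all $r$ ratios are at most $U^6$ outside a set of probability $r/U^2\le1/4$. Together with Eq. (14), this gives a set of probability at least $1/2$ on which

$$L\Psi(a_i(\eta))\ge\tfrac14U^{-6r}\,\Omega(\eta)\quad\text{for all }i .$$

For each $\eta$ in this set, Eq. (14) forces $s$ to change by at least $1/r$ on some bond of the route. Different $\eta$ give different bonds. Sum over these bonds and their $L^2$ translates. No bond is counted more than twice, because the impurity visits only two sites. Thus

$$\delta\ge\frac{U^{-12r}}{64r^2}.$$

Since $r\le n+7$, Eq. (3) proves Eq. (12). ∎

## Scope and outlook

Neither route of Ref. [10] by itself implies immobility. Winding collapse at $\beta=L$ occurs even for a free impurity, and its rate saturates with repulsion. Quantized binding in the deep MI leaves a band of positive curvature. What is established in both phases is the superexponential mass of the attractive cluster.

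We have not proved that the mass is finite throughout the SF. Theorem 2 reduces this to two statements, uniform in $L$: a gap $\gamma$ in the decoupled system, and nonzero polaron weight below it. Both are expected in a two-dimensional superfluid, but both remain hypotheses here. The constants are also not optimized. Theorem 4 is not claimed to reach the simulated values $U_{\rm b}/t\le24$, nor Theorem 3 the simulated cluster sizes.

For simulations, the results suggest replacing $\langle W^2\rangle$ at $\beta=L$ by the curvature in Eq. (2). At fixed $L$ and with a unique ground state, this equals $\lim_{\beta\to\infty}L^2\langle W^2\rangle/4\beta$. A claim of strict self-trapping in a superfluid should also be tested against $w(\epsilon)$, which Eq. (8) requires to vanish throughout the interval below $\gamma$.
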